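# Gradient continuity for $p$-Laplacian obstacle problems beyond Dini mean oscillation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove interior $C^1$ regularity for single and double obstacle problems associated with $\operatorname{div}(\langle ADu,Du\rangle^{(p-2)/2}ADu)=\operatorname{div}F$, for all $1<p<\infty$. We assume a Dini condition only on the oscillation of $A$ and $F$ in a negative norm, and a square-Dini condition on their $L^2$ mean oscillation. This is strictly weaker than $L^1$ Dini mean oscillation, and both exponents in it are sharp. The obstacles need no Dini condition: $C^1$ is enough, and so is a one-sided version of $C^1$. Without obstacles, the result also holds for systems.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, $N\ge1$, $1<p<\infty$ and $\Lambda\ge 1$. Let $\mathcal S$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$, and put
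$$\mathbf a(S,\xi)=(S\xi\cdot\xi)^{\frac{p-2}{2}}S\xi,\qquad S\in\mathcal S,\quad \xi\in\mathbb R^{n\times N}.$$
Given a measurable $A:\Omega\to\mathcal S$ and $F\in L^{p'}_{\rm loc}(\Omega;\mathbb R^{n\times N})$, we consider
$$\operatorname{div}\mathbf a(A,Du)=\operatorname{div}F \tag{1.1}$$
and the corresponding problem with obstacles $\psi_1\le\psi_2$. A solution of the latter is a function $u\in W^{1,p}_{\rm loc}(\Omega;\mathbb R^N)$ with $\psi_1\le u\le\psi_2$ and
$$\int_\Omega(\mathbf a(A,Du)-F)\cdot D\varphi\,dx\ge0 \tag{1.2}$$
for all compactly supported $\varphi\in W^{1,p}(\Omega;\mathbb R^N)$ with $\psi_1\le u+\varphi\le\psi_2$.

Either obstacle may be absent, and then all conditions on it are void. **If $N>1$, both are absent.** Without obstacles, (1.2) is (1.1).

Write $(g)_{x,r}$ for the average of $g$ over $B_r(x)$, and
$$\omega^{(q)}_f(x,r)=\big(|f-(f)_{x,r}|^q\big)_{x,r}^{1/q}.$$
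For $0<\theta\le1$, a function $f$ is $\theta$-$\mathsf{DMO}_q$ if $\int_0\sup_x\omega_f^{(q)}(x,r)^\theta\,\frac{dr}r<\infty$. We omit $\theta$ or $q$ when it equals $1$. The weakest of these conditions is $\mathsf{DMO}$, Dini mean oscillation.

### 1.2. Previous results

Lee and Ok [LO, Theorem 1.1], improving [Ok], proved that $Du$ is continuous in the problem with one obstacle $\psi$ under the following assumptions, for some $\kappa>0$:

- $A$ is $\mathsf{DMO}_{2+\kappa}$;
- $F$ and $|D\psi|^{p-2}D\psi$ are $\mathsf{DMO}_{2+\kappa}$ if $p\le2$, and $\frac{p'}2$-$\mathsf{DMO}_{p'}$ if $p>2$.

They expected the power $p'/2$ to be unnecessary.

Without obstacles, Dong and Kim [DK] proved $C^1$ regularity for $p=2$ and $A,F\in\mathsf{DMO}$. For $p\ne2$, Kuusi and Mingione [KM] treated Dini continuous coefficients and right-hand sides in $L^{n,1}$. For $A=I$, Breit, Cianchi, Diening, Kuusi and Schwarzacher [BCDKS] bounded $|Du|^{p-1}$ pointwise in terms of the Dini integral of $\omega_F^{(p')}$. Hästö, Lee and Ok [HLO] treated $F=0$ and $\mathsf{DMO}_q$ coefficients with $q>2$, under much more general growth conditions than ours. They suggested that this restriction on $q$ is close to optimal for nonlinear equations [HLO, Remark 1.4].

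For linear equations, Maz'ya and McOwen [MM] obtained differentiability at a point from a square-Dini modulus of continuity and conditions on an associated dynamical system. Their criterion is of a different kind and is not contained in ours.

For the Laplacian it is classical that the solution inherits $C^1$ regularity from the obstacle [CK, C]. One-sided moduli for obstacles appear in [ASW], and the $p$-Laplacian with $C^{1,\beta}$ obstacles is studied in [ALS]. Recently Giova, Grimaldi and Torricelli [GGT] showed that Lipschitz obstacles give Lipschitz solutions for a class of functionals without $x$-dependence.

### 1.3. New results

Fix an integer $m\ge1$ and let $\|\varphi\|_{C^m}=\max_{|\gamma|\le m}\sup|\partial^\gamma\varphi|$. For $B_r(x)\Subset\Omega$, define the *weak oscillation*
$$\sigma_f(x,r)=\sup\Big\{\Big|\int_{B_1}f(x+ry)\varphi(y)\,dy\Big|:\ \varphi\in C_c^\infty(B_1),\ \int\varphi=0,\ \|\varphi\|_{C^m}\le1\Big\}.$$
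A similar supremum defines Wilson's intrinsic square function [W]. Clearly $\sigma_f\le C\omega_f^{(1)}$, but $\sigma_f$ also detects cancellation. Put
$$d_f(x,r)=\sigma_f(x,r)+\omega_f^{(2)}(x,r)^2 .$$

**Definition 1.1.** A function $f\in L^2_{\rm loc}(\Omega)$ belongs to $\mathcal D$ if, for some $m$ and every compact $K\subset\Omega$,
$$\lim_{R\to0}\ \sup_{x\in K}\int_0^R d_f(x,r)\,\frac{dr}{r}=0. \tag{1.3}$$

**Definition 1.2.** A function $\psi:\Omega\to\mathbb R$ is *semiconvex* (with an arbitrary modulus) if the following holds on every ball $U\Subset\Omega$. There are a bounded family of vectors $(q_y)_{y\in U}$ and a nondecreasing $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0+)=0$ such that
$$\psi(z)\ge\psi(y)+q_y\cdot(z-y)-|z-y|\,\mu(|z-y|)\qquad(y,z\in U). \tag{1.4}$$

No rate is imposed on $\mu$. All $C^1$ functions and all convex functions are semiconvex, and so are their finite sums and maxima. Semiconvex functions are locally Lipschitz.

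**Theorem A.** *Let $1<p<\infty$ and $A,F\in\mathcal D$, and let $\psi_1$ and $-\psi_2$ be semiconvex. Then every solution of (1.2) belongs to $C^1(\Omega)$.*

**Corollary B.** *Let $1<p<\infty$. If $A,F\in\mathsf{DMO}$ and the obstacles are $C^1$, then every solution of (1.2) belongs to $C^1(\Omega)$.*

The hypotheses of [LO] imply that $A$, $F$ and $|D\psi|^{p-2}D\psi$ are $\mathsf{DMO}$, hence continuous [LO, Remark 2.2]. So Corollary B contains their theorem. It replaces the exponents $2+\kappa$ and $p'$ by $1$, removes the power $p'/2$, and removes the Dini condition on the obstacle. It also extends the Dong–Kim theorem for (1.1) to all $p$.

Theorem A goes further. By Proposition 2.1, $\mathcal D$ contains functions whose mean oscillation is comparable to $(\log\frac1r)^{-1/2-\varepsilon}$ at every point, so that the $\mathsf{DMO}$ integral diverges everywhere. To our knowledge, Theorem A is new even for linear equations without obstacles.

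On the way we prove a gradient bound for Lipschitz obstacles. For $f=(A,F)$, put
$$\Theta(x,r)=\operatorname*{osc}_{B_r(x)}f+\int_0^rd_f(x,t)\,\frac{dt}t .$$
If $A,F\in\mathcal D$, then $\Theta(x,r)\to0$ locally uniformly as $r\to 0$, by Proposition 2.1(i).

**Theorem C.** *Let $A,F\in\mathcal D$, let the obstacles be locally Lipschitz, and let $u$ solve (1.2). Then $u$ is locally Lipschitz. More precisely, there are $\delta_*,C>0$, depending only on $n,N,p,\Lambda,m$, such that*
$$|Du(x)|\le C\Big((|Du|^p)_{x,r}^{1/p}+L+1\Big)$$
*whenever $x$ is a Lebesgue point of $Du$, $B_r(x)\Subset\Omega$, $\Theta(x,r)\le\delta_*$, and the obstacles are $L$-Lipschitz in $B_r(x)$.*

The next theorem shows that neither exponent in $d_f$ can be raised. Let $\mathcal O_f$ denote the modulus of continuity of $f$.

**Theorem D.** *Let $n\ge2$, $1<p<\infty$ and $N=m=1$. In each of the following classes there are data $f=(A,F)$ on $\mathbb R^n$ for which (1.1) has a Lipschitz solution that is not differentiable at $0$:*

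*(a) $A=I$ and $\mathcal O_f(r)\le C(\log\frac1r)^{-1}$ for $r\le\frac12$;*

*(b) $\int_0^1\sup_x\sigma_f(x,r)\frac{dr}r<\infty$ and $\mathcal O_f(r)\le C(\log\frac1r)^{-1/2}$ for $r\le\frac12$.*

*Hence, for every $\varepsilon>0$, Theorem A fails if $d_f$ is replaced by $\sigma_f^{1+\varepsilon}+(\omega_f^{(2)})^2$ or by $\sigma_f+(\omega^{(2)}_f)^{2+\varepsilon}$.*

Nor can "semiconvex" be replaced by "Lipschitz" in Theorem A. For $A=I$ and $F=0$, every concave lower obstacle, such as $-|x_1|$, is itself a solution.

### 1.4. Method

Near an affine function with nonzero slope, we linearize the equation jointly in the gradient and the data, and measure the error in a negative norm. The linear term then costs only $\sigma_f$. The quadratic remainder has to be estimated only in $L^1$, which a Caccioppoli inequality does. This gives an $\varepsilon$-regularity theorem (Section 3).

That theorem cannot be used near two slopes: zero, and the slope of the obstacle. There we use only a qualitative approximation (Section 4) and a connectedness argument (Section 5). For this reason neither the degeneracy nor the obstacle imposes a further Dini condition.

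The alternative between degenerate and nondegenerate scales, and the stopping-time argument, follow a well-known pattern; see [KM, BCDKS].

## 2. Preliminaries

Constants $c,C$ depend only on $n,N,p,\Lambda,m$ unless stated otherwise. We fix $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$.

### 2.1. The class $\mathcal D$

For $r\le t\le2r$, a change of variables gives $\sigma_f(x,r)\le2^{n+m}\sigma_f(x,t)$. Also $\omega^{(2)}_f(x,r)^2\le2^n\omega^{(2)}_f(x,t)^2$. Hence
$$d_f(x,r)\le C\int_r^{2r}d_f(x,t)\,\frac{dt}t. \tag{2.1}$$

**Proposition 2.1.**

*(i) Every $f\in\mathcal D$ has a continuous representative.*

*(ii) If $\int_0^R\omega_f^{(1)}(x,r)\frac{dr}r\to0$ locally uniformly as $R\to0$, then $f\in\mathcal D$. In particular $\mathsf{DMO}\subset\mathcal D$.*

*(iii) If $f$ lies in the Besov space $B^0_{\infty,1}(\mathbb R^n)$ and $\int_0^1\sup_x\omega_f^{(2)}(x,r)^2\frac{dr}r<\infty$, then $f\in\mathcal D$.*

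*(iv) For $1<s\le\frac32$, the function $f(x)=\sum_{i=1}^n\sum_{k\ge1}k^{-s}\cos(2^kx_i)$ belongs to $\mathcal D$. For small $r$ it satisfies $\omega^{(1)}_f(x,r)\asymp(\log\frac1r)^{1/2-s}$, uniformly in $x$. Thus $\int_0^1\omega_f^{(1)}(x,r)\frac{dr}r=\infty$ at every $x$.*

*Proof.* (i) The functions $f_r(x)=\int f(x+ry)\phi(y)\,dy$ are continuous, and
$$|r\partial_rf_r(x)|=\Big|\int f(x+ry)\operatorname{div}(y\phi(y))\,dy\Big|\le C\sigma_f(x,r).$$
So $f_r$ converges locally uniformly as $r\to0$, and the limit equals $f$ a.e. This argument uses only $f\in L^1_{\rm loc}$ and the condition on $\sigma_f$.

(ii) Since $\sigma_f\le C\omega_f^{(1)}$, the proof of (i) shows that $f$ is locally bounded. Now use $\omega_f^{(2)}(x,r)^2\le2\|f\|_{L^\infty(B_r(x))}\,\omega_f^{(1)}(x,r)$.

(iii) Write $f=\sum_{j\ge0}g_j$, where $\sum\|g_j\|_\infty<\infty$, $g_0$ is Lipschitz, and $g_j$ has frequencies of size comparable to $2^j$ for $j\ge1$. By Bernstein's inequalities, $\|Dg_j\|_\infty\le C2^j\|g_j\|_\infty$, and $g_j=\operatorname{div}G_j$ with $\|G_j\|_\infty\le C2^{-j}\|g_j\|_\infty$. Therefore
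$$\sigma_{g_j}(x,r)\le C\min\{2^jr,(2^jr)^{-1}\}\|g_j\|_\infty\qquad(j\ge1).$$
Integrate against $dr/r$ and sum over $j$.

(iv) Here constants may depend on $s$. Clearly $f\in B^0_{\infty,1}$. Let $2^{-j}\le r\le2^{1-j}$ with $j$ large. The terms with $k\le j+2$ oscillate on $B_r(x)$ by at most $Cr\sum_{k\le j+2}2^kk^{-s}\le Cj^{-s}$.

The remaining terms form $\sum_iT(x_i)$, where $T(t)=\sum_{k\ge j+3}k^{-s}\cos(2^kt)$. The function $T$ has mean zero and period $\frac\pi42^{-j}\in[\frac r3,r)$. By Parseval's identity and the equivalence of norms for lacunary series [Z, Chapter V, §8], its $L^1$ and $L^2$ means over a period are both comparable to $j^{1/2-s}$.

This gives $\omega_f^{(2)}(x,r)\le Cj^{1/2-s}$. Integrating first in $y_1$ over the cylinder $\{|y_1-x_1|<r/2,\ |y'-x'|<r/2\}\subset B_r(x)$ gives $\omega_f^{(1)}(x,r)\ge cj^{1/2-s}-Cj^{-s}$. Since $\sum j^{1-2s}<\infty$, part (iii) applies. ∎

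In particular, Corollary B follows from Theorem A.

### 2.2. Standard facts

For $S,S'\in\mathcal S$ we have (see, e.g., [DE] or [LO, §2.2])
$$\begin{aligned}
(\mathbf a(S,\xi)-\mathbf a(S,\eta))\cdot(\xi-\eta)&\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|\mathbf a(S,\xi)-\mathbf a(S,\eta)|&\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta|,\\
|\mathbf a(S,\xi)-\mathbf a(S',\xi)|&\le C|S-S'||\xi|^{p-1}.
\end{aligned} \tag{2.2}$$
Let $X_k,Y_k$ be bounded in $L^p$ and $S_k\in\mathcal S$. The first inequality, with Hölder's inequality when $p<2$, gives
$$\int(\mathbf a(S_k,X_k)-\mathbf a(S_k,Y_k))\cdot(X_k-Y_k)\to0\quad\Longrightarrow\quad\|X_k-Y_k\|_{L^p}\to0. \tag{2.3}$$

We use one result of nonlinear regularity theory. There is $\alpha=\alpha(n,N,p)\in(0,1)$ such that, for constant $S\in\mathcal S$, every weak solution of $\operatorname{div}\mathbf a(S,Dv)=0$ in $B_1$ satisfies
$$\|Dv\|_{C^{\alpha}(B_{1/2})}\le C\|Dv\|_{L^p(B_1)}. \tag{2.4}$$
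After a linear change of variables, this is the interior estimate for the $p$-Laplace system [U, AF, DSV].

*Scaling.* If $u$ solves (1.2) and $r,\lambda>0$, then
$$\tilde u(y)=\frac{u(x+ry)}{\lambda r}\quad\text{solves (1.2) with data}\quad\big(A(x+ry),\ \lambda^{1-p}F(x+ry)\big), \tag{2.5}$$
the obstacles being rescaled like $u$.

In Sections 3–5, $f=(A,F)\in\mathcal D$ is taken continuous.

## 3. $\varepsilon$-regularity at a nonzero slope

For $g\in L^1(B_s)$ put
$$\|g\|_{*,s}=\sup\Big\{\Big|\int g\varphi\Big|:\ \varphi\in C_c^\infty(B_s),\ \|\varphi\|_{C^m}\le1\Big\}\le\|g\|_{L^1(B_s)},$$
and $\|g\|_*=\|g\|_{*,1}$. Let $T_\theta g(y)=g(\theta y)/\theta$.

We use the shifted power function of [DE]:
$$h(t)=t(1+t)^{p-2},\qquad H(t)=t\,h(t)\qquad(t\ge0).$$
The function $h$ is increasing. The function $H$ is convex, because $H''(t)=(1+t)^{p-4}(2+4(p-1)t+p(p-1)t^2)$. For every $K>0$,
$$H(Kt)\le\max\{K^2,K^p\}H(t),\qquad h(s)t\le KH(s)+KH(t/K). \tag{3.1}$$
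For the second inequality, consider the cases $t\le Ks$ and $t>Ks$. It follows that for every $\varepsilon>0$,
$$h(s)t\le\varepsilon H(s)+C_\varepsilon H(t)\quad\text{and}\quad h(s)t\le\varepsilon H(t)+C_\varepsilon H(s). \tag{3.2}$$

The next two lemmas share the following hypothesis.

**(H)** $B_1\Subset\Omega$, $u$ solves (1.1) in $B_1$, and $\operatorname{osc}_{B_1}f\le1$. The function $\ell$ is affine, $\xi=D\ell$ satisfies $\frac12\le|\xi|\le2$, and $w=u-\ell$ satisfies $W:=\|w\|_*\le1$.

Write $\sigma=\sigma_f(0,1)$, $\omega=\omega_f^{(2)}(0,1)$ and $\bar f=(\bar A,\bar F)=\int f\phi$. Then $\bar A\in\mathcal S$ and
$$\|f-\bar f\|_*\le C\sigma,\qquad\|f-\bar f\|_{L^2(B_1)}\le C\omega. \tag{3.3}$$
The first bound follows from $\int(f-\bar f)\varphi=\int f\,(\varphi-\phi\int\varphi)$.

**Lemma 3.1.** *Under (H), $\ \int_{B_{1/2}}H(|Dw|)\le C(W^2+\omega^2)$.*

*Proof.* Put
$$\mathbf b=\mathbf a(A,Du)-\mathbf a(A,\xi),\qquad G_0=F-\bar F-\mathbf a(A,\xi)+\mathbf a(\bar A,\xi),$$
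so that $\operatorname{div}\mathbf b=\operatorname{div}G_0$ in $B_1$. Since $|\xi|+|Du|$ is comparable to $1+|Dw|$, (2.2) gives
$$\mathbf b\cdot Dw\ge cH(|Dw|),\qquad|\mathbf b|\le Ch(|Dw|),\qquad|G_0|\le C|f-\bar f|\le C.$$
As $G_0$ is bounded, $|G_0|\le Ch(|G_0|)$ and $\int_{B_1}H(|G_0|)\le C\omega^2$.

Let $J(s)=\int_{B_s}H(|Dw|)$. Take $\frac12\le s<t\le\frac34$ and $\rho=(t-s)/2$. Test the equation with $\zeta w$, where $\zeta\in C_c^\infty(B_{s+\rho})$, $0\le\zeta\le1$, $\zeta=1$ on $B_s$ and $|D\zeta|\le2/\rho$. Using (3.2), we get
$$\begin{aligned}
J(s)&\le C\int_{B_{s+\rho}}\Big[h(|Dw|)\frac{|w|}\rho+h(|G_0|)\Big(|Dw|+\frac{|w|}\rho\Big)\Big]\\
&\le\frac14J(t)+C\int_{B_{s+\rho}}H\Big(\frac{|w|}{\rho}\Big)+C\omega^2 .
\end{aligned} \tag{3.4}$$

For $0<\varepsilon\le1$ and $x\in B_{s+\rho}$, let $\hat w(x)=\int w(x+\varepsilon\rho y)\phi(y)\,dy$. By the definition of $W$, we have $|\hat w|\le C(\varepsilon\rho)^{-n-m}W$. Also, for a.e. $x$,
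$$\frac{|w(x)-\hat w(x)|}\rho\le\varepsilon\int\!\!\int_0^1|Dw(x+\tau\varepsilon\rho y)|\,d\tau\,\phi(y)\,dy .$$
Jensen's inequality gives $\int_{B_{s+\rho}}H(|w-\hat w|/\rho)\le\varepsilon J(t)$. By (3.1) and $W\le1$, we obtain
$$\int_{B_{s+\rho}}H\Big(\frac{|w|}\rho\Big)\le C\varepsilon J(t)+C_\varepsilon\rho^{-\gamma}W^2,\qquad\gamma=(n+m+1)\max\{2,p\}.$$
For a small fixed $\varepsilon$, (3.4) becomes
$$J(s)\le\tfrac12J(t)+C(t-s)^{-\gamma}W^2+C\omega^2 .$$
The standard iteration lemma [G, Lemma 6.1] removes the term $\frac12J(t)$ and gives the claim. ∎

**Lemma 3.2.** *There is $C_*\ge1$ with the following property. Under (H), there is an affine $\ell'$ such that $|D\ell'-\xi|\le C_*W$ and*
$$\|T_\theta(u-\ell')\|_*\le C_*\theta W+C_*\theta^{-n-m-1}\big(W^2+d_f(0,1)\big)\qquad(0<\theta\le\tfrac14).$$

*Proof. Step 1: linearization.* The tensor $\mathbb B=D_\xi\mathbf a(\bar A,\xi)$ is a symmetric operator on $\mathbb R^{n\times N}$ with eigenvalues in $[c,C]$. Define $\mathcal R$ by
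$$\mathbf a(A,Du)=\mathbf a(\bar A,\xi)+\mathbb BDw+D_S\mathbf a(\bar A,\xi)[A-\bar A]+\mathcal R .$$
Where $|Dw|\le\frac14$, Taylor's theorem gives $|\mathcal R|\le C(|A-\bar A|^2+|Dw|^2)$, since $\mathbf a$ is smooth away from $\xi=0$. Elsewhere, $|\mathcal R|\le C(1+|Dw|+|Dw|^{p-1})\le C|Dw|^p$. In both cases
$$|\mathcal R|\le C\big(|A-\bar A|^2+H(|Dw|)\big).$$
In $B_1$ we have $\mathcal Lw:=\operatorname{div}(\mathbb BDw)=\operatorname{div}G$, where
$$G=F-\bar F-D_S\mathbf a(\bar A,\xi)[A-\bar A]-\mathcal R .$$
Apart from $\mathcal R$, this is a constant linear map applied to $f-\bar f$. We estimate that part by (3.3), and $\mathcal R$ in $L^1$ by (3.3) and Lemma 3.1. The result is
$$\|G\|_{*,1/2}\le C(\sigma+\omega^2+W^2). \tag{3.5}$$

*Step 2: decomposition.* Let $\Gamma$ be the fundamental matrix of $\mathcal L$ [J, Chapter III]. It satisfies $\Gamma*\mathcal Lg=g$ for compactly supported $g$. It lies in $W^{1,1}_{\rm loc}(\mathbb R^n)\cap C^\infty(\mathbb R^n\setminus\{0\})$, with local bounds that are uniform in $\mathbb B$.

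Fix $\zeta_0\in C_c^\infty(B_{1/4})$ equal to $1$ near $0$, and put $P=\zeta_0\Gamma$. Moving the derivatives onto the kernel gives
$$g-P*\mathcal Lg=((1-\zeta_0)\Gamma)*\mathcal Lg=Q*g,$$
where $Q\in C_c^\infty(B_{1/4})$ and $\|Q\|_{C^{m+2}}+\|DP\|_{L^1}\le C$. Apply this to a cutoff of $w$ that agrees with $w$ on $B_{3/4}$. With $G_j$ the rows of $G$, we get
$$w=w_1+w_2\ \text{ in }B_{1/4},\qquad w_1=Q*w,\qquad w_2=\sum_j\partial_jP*G_j .$$
By the definition of $W$, $\|w_1\|_{C^2(B_{1/4})}\le CW$. For $\varphi\in C_c^\infty(B_{1/4})$,
$$\int w_2\varphi=\sum_j\int_{B_{1/4}}\partial_jP(z)\Big(\int G_j(x)\varphi(x+z)\,dx\Big)dz .$$
Here $\varphi(\cdot+z)\in C_c^\infty(B_{1/2})$, so $\|w_2\|_{*,1/4}\le C\|G\|_{*,1/2}$.

*Step 3: conclusion.* Let $\ell_1(x)=w_1(0)+x\cdot Dw_1(0)$ and $\ell'=\ell+\ell_1$. Then $|D\ell_1|\le CW$ and $\|T_\theta(w_1-\ell_1)\|_*\le C\theta W$. A change of variables gives $\|T_\theta w_2\|_*\le\theta^{-n-m-1}\|w_2\|_{*,1/4}$. Now use (3.5). ∎

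**Proposition 3.3.** *There are $C_2\ge1$ and $0<\varepsilon_0\le1/C_2$ with the following property. Let $B_r(x)\Subset\Omega$, let $u\in W^{1,p}(B_r(x))$ solve (1.1) in $B_{r/4}(x)$, and let $x$ be a Lebesgue point of $Du$. If $\xi\ne0$ and*
$$\kappa:=\frac{(|Du-\xi|)_{x,r}}{|\xi|}+\max\{1,|\xi|^{2-2p}\}\,\Theta(x,r)\le\varepsilon_0,$$
*then $|Du(x)-\xi|\le C_2\kappa|\xi|$.*

*Proof.* Apply (2.5) with radius $r/4$ and $\lambda=|\xi|$. We may then assume that $x=0$, $|\xi|=1$, $u$ solves (1.1) in $B_1$, and
$$(|Du-\xi|)_{0,4}+\Theta(0,4)\le\kappa .$$
By Poincaré's inequality there is an affine $\ell_0$ with $D\ell_0=\xi$ and $\|u-\ell_0\|_*\le C\kappa$.

Put $\theta=1/(4C_*)$, $C'=C_*\theta^{-n-m-1}$ and $d_k=d_f(0,\theta^k)$. By (2.1), $\sum_{k\ge0}d_k\le C\kappa$.

We construct affine functions $\ell_k$ such that $\xi_k=D\ell_k$ and $W_k=\|T_{\theta^k}(u-\ell_k)\|_*$ satisfy
$$|\xi_k-\xi|\le\tfrac12,\qquad W_k\le\tfrac1{4C'}. \tag{3.6}$$
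This holds for $k=0$ if $\varepsilon_0$ is small. If it holds for $k$, Lemma 3.2 applied to $T_{\theta^k}u$ gives $\ell_{k+1}$ with
$$W_{k+1}\le\tfrac12W_k+C'd_k,\qquad|\xi_{k+1}-\xi_k|\le C_*W_k .$$
Summing these inequalities over the indices $0,\dots,k$ gives
$$\sum_{j=0}^{k+1}W_j\le2W_0+2C'\sum_{j\ge0}d_j\le C\kappa,\qquad|\xi_{k+1}-\xi|\le C\kappa,$$
with $C$ independent of $k$. For small $\varepsilon_0$ this gives (3.6) for $k+1$, and the construction continues indefinitely.

In particular $W_k\to0$. Integration by parts shows that
$$\Big|\int Du(\theta^ky)\phi(y)\,dy-\xi_k\Big|\le CW_k .$$
Since $0$ is a Lebesgue point, $\xi_k\to Du(0)$. Hence $|Du(0)-\xi|\le C\kappa$. ∎

## 4. Approximation and contact points

In this section $u$ solves (1.2) with locally Lipschitz obstacles. Put
$$M(x,r)=(|Du|^p)_{x,r}^{1/p},\qquad E(x,r)=\omega^{(p)}_{Du}(x,r).$$

Let $\lambda\ge1$ and $0<\delta\le1$. Call a ball $B\Subset\Omega$ *$(\lambda,\delta)$-good* if $\operatorname{osc}_Bf\le\delta$ and the following holds for both $\psi=\psi_1$ and $\psi=-\psi_2$. For every $y\in B$ there is $q_y$ with $|q_y|\le\lambda$ and
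$$\psi(z)\ge\psi(y)+q_y\cdot(z-y)-\delta\lambda|z-y|\qquad(z\in B). \tag{4.1}$$
Goodness persists when we pass to a sub-ball or increase $\lambda$ or $\delta$. The scaling (2.5) turns a $(\lambda,\delta)$-good ball $B_r(x)$ into a $(1,\delta)$-good unit ball.

**Lemma 4.1.** *There is $C_0\ge2$ such that for every $\tau\in(0,\frac12]$ there is $\delta(\tau)\in(0,1]$, depending only on $\tau,n,N,p,\Lambda$, with the following property. If $B_r(x)$ is $(\lambda,\delta(\tau))$-good and $M(x,r)\le\lambda$, then*
$$M(x,\tau r)\le C_0\lambda,\qquad E(x,\tau r)\le C_0\tau^\alpha\lambda .$$

*Proof.* Rescale so that $x=0$ and $r=\lambda=1$. Let $\mathbf a_0=\mathbf a(A(0),\cdot)$, and let $v\in u+W_0^{1,p}(B_1)$ solve $\operatorname{div}\mathbf a_0(Dv)=0$. Then $\|Dv\|_{L^p(B_1)}\le C$. By (2.4), $|Dv(0)|\le C$ and
$$(|Du-Dv(0)|^p)_{0,\tau}^{1/p}\le C\tau^\alpha+C\tau^{-n/p}\|Du-Dv\|_{L^p(B_1)} .$$
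It therefore suffices to show that $\|Du-Dv\|_{L^p(B_1)}\to0$ as $\delta\to0$, uniformly over all problems for which $B_1$ is $(1,\delta)$-good and $M(0,1)\le1$. Take any sequence of such problems with $\delta\to0$. We prove convergence along a subsequence, suppressing the index.

*Step 1: the lower obstacle becomes convex.* By (4.1), $\psi_1$ is $2$-Lipschitz in $B_1$. Along a subsequence, $\psi_1-\psi_1(0)$ converges uniformly to some $\psi_\infty$. For every $y\in B_1$, each limit point of the vectors $q_y$ is a subgradient of $\psi_\infty$ at $y$. Thus $\psi_\infty$ is convex, and $q_y\to D\psi_\infty(y)$ wherever $\psi_\infty$ is differentiable.

By (4.1) we also have $|D\psi_1(y)-q_y|\le\delta$ wherever $\psi_1$ is differentiable. So $D\psi_1\to D\psi_\infty$ boundedly and a.e., and
$$\|\mathbf a_0(D\psi_1)-\mathbf a_0(D\psi_\infty)\|_{L^{p'}(B_1)}\to0. \tag{4.2}$$

Convex functions are subsolutions:
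$$\int_{B_1}\mathbf a_0(D\psi_\infty)\cdot D\varphi\le0\qquad\text{for }0\le\varphi\in W_0^{1,p}(B_1). \tag{4.3}$$
Indeed, $\mathbf a_0$ is the gradient of a convex function. After mollifying $\mathbf a_0$ and $\psi_\infty$, the divergence of $\mathbf a_0(D\psi_\infty)$ is the trace of a product of two positive semidefinite matrices, so it is nonnegative. Passing to the limit gives (4.3).

*Step 2: $v$ is almost admissible.* Let $z_1=(\psi_1-v)_+$. Since $0\le z_1\le(u-v)_+$, we have $z_1\in W_0^{1,p}(B_1)$. Also $\|Dz_1\|_{L^p}\le C$. The equation for $v$, (4.3) and (4.2) give
$$\begin{aligned}
\int(\mathbf a_0(Dv+Dz_1)-\mathbf a_0(Dv))\cdot Dz_1&=\int\mathbf a_0(D\psi_1)\cdot Dz_1\\
&\le\int(\mathbf a_0(D\psi_1)-\mathbf a_0(D\psi_\infty))\cdot Dz_1\to0 .
\end{aligned}$$
By (2.3), $Dz_1\to0$ in $L^p$. The same argument for $-v$ and $-\psi_2$ shows that $z_2=(v-\psi_2)_+\in W_0^{1,p}(B_1)$ satisfies $Dz_2\to0$ in $L^p$. If an obstacle is absent, set the corresponding $z_i=0$.

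*Step 3: comparison.* The function $\tilde v=v+z_1-z_2$ lies between the obstacles. So $\tilde v-u$, extended by zero, is admissible in (1.2). Subtracting the constant $F(0)$ from $F$ and using (2.2), we get
$$\int_{B_1}\mathbf a_0(Du)\cdot D(u-\tilde v)\le C\delta .$$
Together with the equation for $v$, this gives
$$\int_{B_1}(\mathbf a_0(Du)-\mathbf a_0(Dv))\cdot D(u-v)\le C\big(\delta+\|Dz_1\|_{L^p}+\|Dz_2\|_{L^p}\big)\to0 .$$
Now (2.3) completes the proof. ∎

Put $\delta_0=\delta(C_0^{-2})$ and $\beta=1/(2n+1)$.

**Lemma 4.2.** *Let $B_r(x)$ be $(\lambda,\delta_0)$-good and $M(x,r)\le\lambda$. Then $u$ is continuous in $B_{r/2}(x)$.*

*Suppose in addition that $N=1$, and that for some $y\in B_{r/4}(x)$, $q\in\mathbb R^n$, $\nu\ge0$ and one choice of sign,*
$$\pm\big(u(z)-u(y)-q\cdot(z-y)\big)\ge-\nu|z-y|\qquad(z\in B_{r/2}(x)). \tag{4.4}$$
*Then, with $C_1=C_1(n,p,\Lambda)$,*
$$|(Du)_{x,r}-q|\le C_1\lambda\big(E(x,r)/\lambda\big)^\beta+\nu .$$

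*Proof.* Rescale so that $x=0$ and $r=\lambda=1$. For $z\in B_{1/2}$ we have $M(z,\frac12)\le2^n$. Iterating Lemma 4.1 with $\tau=C_0^{-2}$ gives $M(z,\frac12C_0^{-2k})\le2^nC_0^k$. Hence $M(z,\rho)\le C\rho^{-1/2}$ for $\rho\le\frac12$. By Morrey's Dirichlet growth theorem, $[u]_{C^{1/2}(B_{1/2})}\le C$.

Let $\xi=(Du)_{0,1}$, $E=E(0,1)\le2$ and $w(z)=u(z)-(u)_{0,1}-\xi\cdot z$. Then $[w]_{C^{1/2}(B_{1/2})}\le C$ and $\|w\|_{L^1(B_1)}\le CE$. Averaging over $B_s(z)\cap B_{1/2}$ gives
$$|w(z)|\le C(s^{1/2}+s^{-n}E)\qquad(z\in B_{1/2},\ 0<s\le1).$$
Taking $s=(E/2)^{2\beta}$, or $s\to 0$ if $E=0$, we obtain $\sup_{B_{1/2}}|w|\le CE^\beta$.

For $|e|=\frac14$, (4.4) with $z=y+e$ gives $\pm(q-\xi)\cdot e\le2\sup_{B_{1/2}}|w|+\nu/4$. Maximize over $e$. ∎

Every point is the centre of a small ball that satisfies the first hypothesis of Lemma 4.2, with $q_y=0$ and $\lambda$ large. So $u$ is continuous in $\Omega$, and the *contact set*
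$$\mathcal C=\{u=\psi_1\}\cup\{u=\psi_2\}$$
is relatively closed. It is empty if there are no obstacles. Testing (1.2) with small multiples of $\pm\varphi$, where $\varphi\in C_c^\infty(\Omega\setminus\mathcal C)$, shows that $u$ solves (1.1) in $\Omega\setminus\mathcal C$.

## 5. Proofs of Theorems C and A

### Proof of Theorem C

Fix $\tau\in(0,\frac12]$ so small that $\eta_0=C_0\tau^\alpha$ satisfies $\eta_0\le\varepsilon_0/4$ and $C_1C_0\eta_0^\beta\le\frac18$. Put
$$\delta_*=\min\{\delta(\tau),\ \delta_0,\ \varepsilon_0/2,\ 1/8\},\qquad\lambda=M(x,r)+2+L/\delta_* .$$
Then $B_r(x)$ is $(\lambda,\delta_*)$-good, with $q_y=0$.

If $M(x,\tau^kr)\le\lambda$ for all $k$, then $|Du(x)|\le\lambda$ and we are done. Otherwise let $k\ge1$ be the first index for which this fails, and put $\rho=\tau^kr$ and $\xi=(Du)_{x,\rho}$. By Lemma 4.1,
$$\lambda<M(x,\rho)\le C_0\lambda,\qquad E(x,\rho)\le\eta_0\lambda .$$
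Consequently $1\le\lambda/2\le|\xi|\le C_0\lambda$.

Suppose that $B_{\rho/4}(x)$ contains a contact point $y$. Then (4.4) holds with $q=0$ and $\nu=L$. Lemma 4.2, with $C_0\lambda$ in place of $\lambda$, gives
$$|\xi|\le C_1C_0\eta_0^\beta\lambda+L\le\lambda/4,$$
a contradiction.

So $u$ solves (1.1) in $B_{\rho/4}(x)$. Proposition 3.3 applies in $B_\rho(x)$ with $\kappa\le2\eta_0+\delta_*\le\varepsilon_0$. It gives $|Du(x)|\le2|\xi|\le2C_0\lambda$, which is the stated estimate. Since $\Theta(x,r)\to0$ locally uniformly, $Du$ is locally bounded. ∎

### Proof of Theorem A

Fix balls $U'\Subset U\Subset\Omega$. Let $\mu$ be a modulus for which (1.4) holds on $U$ for both $\psi_1$ and $-\psi_2$. By Theorem C, we can choose $\lambda\ge1$ that bounds $\|Du\|_{L^\infty(U)}$ and all the vectors $q_y$ in (1.4).

For each $\delta>0$, all sufficiently small balls centred in $U'$ are $(\lambda,\delta)$-good. Since $\tau$ is arbitrary in Lemma 4.1, it follows that
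$$\lim_{\rho\to0}\sup_{x\in U'}E(x,\rho)=0 .$$

Let $0<\eta<1$. Choose $r>0$ such that, for all $x\in U'$ and $0<\rho\le r$, the ball $B_\rho(x)$ is compactly contained in $U$, is $(\lambda,\delta_0)$-good, and satisfies
$$C_1\lambda\big(E(x,\rho)/\lambda\big)^\beta+\mu(2\rho)<\eta, \tag{5.1}$$
$$\eta^{-1}E(x,\rho)+\eta^{2-2p}\,\Theta(x,\rho)\le\min\Big\{\varepsilon_0,\frac{\eta}{C_2\lambda}\Big\}. \tag{5.2}$$

Fix a Lebesgue point $x\in U'$ of $Du$. The curve defined by $\xi(\rho)=(Du)_{x,\rho}$ and $\xi(0)=Du(x)$ is continuous on $[0,r]$.

We define a set $Z$ of at most two slopes. If $\mathcal C\cap B_r(x)=\emptyset$, let $Z=\{0\}$. Otherwise let $y$ be a point of $\mathcal C$ nearest to $x$, and let $Z=\{0,q\}$, where $q$ is chosen as follows. If $u(y)=\psi_1(y)$, then $q$ is the vector $q_y$ of $\psi_1$. If not, then $u(y)=\psi_2(y)$, and $q$ is minus the vector $q_y$ of $-\psi_2$.

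**Claim.** If $0<\rho\le r$ and $\operatorname{dist}(\xi(\rho),Z)\ge\eta$, then $|Du(x)-\xi(\rho)|\le\eta$.

Suppose $B_{\rho/4}(x)$ meets $\mathcal C$. Then it contains $y$, and (4.4) holds on this scale with $\nu=\mu(2\rho)$. Lemma 4.2 and (5.1) give $|\xi(\rho)-q|<\eta$, contrary to the assumption. So $u$ solves (1.1) in $B_{\rho/4}(x)$. Since $\eta\le|\xi(\rho)|\le\lambda$, the claim follows from Proposition 3.3 and (5.2).

Let $\rho_*$ be the largest $\rho\in[0,r]$ with $|Du(x)-\xi(\rho)|\le\eta$. If $\rho_*<r$, the claim shows that $\xi((\rho_*,r])$ lies in the union of at most two open balls of radius $\eta$. This set is connected, so its diameter is at most $4\eta$. In all cases $|\xi(r)-\xi(\rho_*)|\le4\eta$. Therefore
$$|Du(x)-(Du)_{x,r}|\le5\eta\qquad\text{for a.e. }x\in U' .$$

The function $x\mapsto(Du)_{x,r}$ is continuous and $\eta$ is arbitrary. So $Du$ is a limit in $L^\infty(U')$ of continuous functions, and $u\in C^1(U')$. ∎

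## 6. Sharpness: proof of Theorem D

Example (a) is a variant of classical counterexamples; compare [JMV, BCDKS]. In (b) we cancel the source term of (a) by the quadratic interaction of fast oscillations, as in small-amplitude homogenization [T].

Write $\mathbf a(\xi)=|\xi|^{p-2}\xi$. Fix $\gamma,\chi\in C_c^\infty((0,1))$ with values in $[0,1]$, such that $\gamma(\frac12)=1$ and $\chi=1$ on $\operatorname{supp}\gamma$. Let $t(x)=\log\log(1/|x|)$ for $0<|x|<1$. For integers $k\ge k_0$, put
$$U_k=\{k<t<k+1\},\qquad\varepsilon_k=e^{-k},\qquad s_k=\exp(-e^{k+1}),\qquad\nu_k=s_k^{-2}.$$
Let $\gamma_k=\gamma(t-k)$ and $\chi_k=\chi(t-k)$, extended by zero outside $U_k$. Here $k_0$ is large, and the constants below do not depend on $k$ or $k_0$.

On $U_k$ we have $|x|>s_k$ and $|x||Dt|+|x|^2|D^2t|\le C\varepsilon_k$. Also $s_k\le\varepsilon_k$ and $\log\nu_k=2e/\varepsilon_k$. For $a\in\{\frac12,1\}$ and $r\le\frac12$,
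$$\sum_k\varepsilon_k^a\min\{1,\nu_kr\}\le C\big(\log\tfrac1r\big)^{-a}. \tag{6.1}$$
Indeed, the terms with $\nu_k\le r^{-1/2}$ contribute at most $Cr^{1/2}$. For the others $\varepsilon_k<4e/\log\frac1r$, and we sum a geometric series.

### Example (a)

Put
$$g=1+\sum_k\gamma_k,\qquad u_0=x_1g,\qquad V=\big(\partial_2(x_2g^{p-1}),\,-\partial_1(x_2g^{p-1}),\,0,\dots,0\big).$$
The functions $u_0$ and $x_2g^{p-1}$ are Lipschitz on $\mathbb R^n$, and $\operatorname{div}V=0$ in distributions. Thus $u_0$ solves (1.1) with $A=I$ and
$$F_0=\mathbf a(Du_0)-V.$$

On $U_k$ we have $Du_0=ge_1+O(\varepsilon_k)$ and $V=g^{p-1}e_1+O(\varepsilon_k)$. So $\frac12\le|Du_0|\le3$ for large $k_0$, and
$$|F_0|+|x|\big(|DF_0|+|DV|+|D^2u_0|\big)\le C\varepsilon_k\quad\text{on }U_k. \tag{6.2}$$
Moreover $F_0$ vanishes outside $\bigcup_k\operatorname{supp}\gamma_k$. Each $F_01_{U_k}$ is therefore smooth, with modulus of continuity at most $C\varepsilon_k\min\{1,\nu_kr\}$. By (6.1), $\mathcal O_{F_0}(r)\le C/\log\frac1r$.

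Finally, $u_0(se_1)/s=g(se_1)$ takes both values $1$ and $2$ for arbitrarily small $s>0$. So $u_0$ is not differentiable at $0$.

### Example (b)

*Construction.* On $U_k$ define the vector field
$$Y=-D\mathbf a(Du_0)^{-1}\Big(\frac{2F_0}{\varepsilon_k}+\frac12(\Delta\mathbf a)(Du_0)\Big),$$
where $\Delta\mathbf a$ is the Laplacian of $\mathbf a$ in $\xi$. By (6.2), $|Y|+|x||DY|\le C$. Fix a constant $K\ge1+\sup|Y|$ and put $Y_0=(K^2-|Y|^2)^{1/2}$. Then $Y_0$ satisfies the same bounds as $Y$.

Let $c_k(x)=(\cos\nu_kx_1,\dots,\cos\nu_kx_n)$, and define
$$u=u_0+\sum_k\frac{\varepsilon_k^{1/2}}{\nu_k}\chi_k\sum_{j=1}^n\sin\nu_kx_j,\qquad b=\sum_k\varepsilon_k^{1/2}\chi_k\big(Y\cdot c_k+Y_0\sin\nu_kx_1\big),$$
$$A=(1+b)^{2/p}I,\qquad F=(1+b)\,\mathbf a(Du)-V .$$
On $U_k$,
$$Du=Du_0+\varepsilon_k^{1/2}\chi_kc_k+O(\varepsilon_k^{3/2}),\qquad|D^2u|+|Db|\le C\varepsilon_k^{1/2}\nu_k .$$
For large $k_0$ we have $|b|\le\frac12$ and $\frac14\le|Du|\le4$. Since $\mathbf a(A,Du)-F=V$, the function $u$ is a Lipschitz solution of (1.1). As $|u-u_0|\le C|x|^2$, it is not differentiable at $0$.

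*The modulus of continuity.* We have $(A-I,F)=\sum_kf_k$, where $f_k\in C_c^\infty(U_k)$ and
$$|f_k|+\nu_k^{-1}|Df_k|\le C\varepsilon_k^{1/2}. \tag{6.3}$$
By (6.1), $\mathcal O_f(r)\le C(\log\frac1r)^{-1/2}$.

*The weak oscillation.* On $U_k$, Taylor's theorem gives
$$\begin{aligned}
F&=F_0+b\,\mathbf a(Du_0)+\varepsilon_k^{1/2}\chi_k(1+b)D\mathbf a(Du_0)c_k+\tfrac12\varepsilon_k\chi_k^2D^2\mathbf a(Du_0)[c_k,c_k]+O(\varepsilon_k^{3/2}),\\
A-I&=\Big(\frac2pb+\frac{2-p}{p^2}b^2\Big)I+O(\varepsilon_k^{3/2}).
\end{aligned}$$
Regard the explicit terms as trigonometric polynomials in $\nu_kx$ with $x$-dependent coefficients. The constant term of the first is
$$F_0+\varepsilon_k\chi_k^2\Big(\tfrac12D\mathbf a(Du_0)Y+\tfrac14(\Delta\mathbf a)(Du_0)\Big)=F_0-\chi_k^2F_0=0 .$$
The constant term of the second is $\frac{2-p}{2p^2}K^2\varepsilon_k\chi_k^2I$. Hence, on all of $\mathbb R^n$,
$$f_k=\sum_{\mathbf j\in\mathbb Z^n,\ 0<|\mathbf j|\le2}g_{k,\mathbf j}(x)\,e^{i\nu_k\mathbf j\cdot x}+\varepsilon_k\chi_k^2\,X+O(\varepsilon_k^{3/2}),$$
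where $X$ is a fixed constant, $g_{k,\mathbf j}\in C_c^\infty(U_k)$, and $|g_{k,\mathbf j}|+s_k|Dg_{k,\mathbf j}|\le C\varepsilon_k^{1/2}$.

We estimate the contribution of each term to $\sigma_{f_k}(x,r)$.

- By one integration by parts, each oscillating term contributes at most
$$\frac C{\nu_kr}\big(\|g_{k,\mathbf j}\|_\infty+r\|Dg_{k,\mathbf j}\|_\infty\big)\le C\varepsilon_k^{1/2}\Big(\frac1{\nu_kr}+s_k\Big).$$
- We have $|D(\chi_k^2)(y)|\le C\varepsilon_k/|y|$, and the average of $1/|y|$ over any ball of radius $r$ is at most $C/r$. By Poincaré's inequality, $\varepsilon_k\chi_k^2X$ contributes at most $C\varepsilon_k^2$.
- The remainder contributes at most $C\varepsilon_k^{3/2}$.

Combining these bounds with (6.3), we obtain
$$\sup_x\sigma_{f_k}(x,r)\le\begin{cases}C\varepsilon_k^{1/2}\nu_kr,&r\le1/\nu_k,\\[2pt] C\varepsilon_k^{1/2}(\nu_kr)^{-1}+C\varepsilon_k^{3/2},&r\ge1/\nu_k.\end{cases}$$
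Therefore
$$\int_0^1\sup_x\sigma_f(x,r)\,\frac{dr}r\le C\sum_k\big(\varepsilon_k^{1/2}+\varepsilon_k^{3/2}\log\nu_k\big)\le C\sum_k\varepsilon_k^{1/2}<\infty .$$

The last assertion of Theorem D follows from $\sigma_f(x,r)+\omega_f^{(2)}(x,r)\le C\mathcal O_f(r)$. ∎
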